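\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bmu}{\bm{\mu}}

\title{Identifiability, input-output equations,\\ and first integrals of bounded degree}
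\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The method of input-output equations can declare a parameter of an ODE model identifiable although a single experiment does not determine it. Ovchinnikov, Pogudin, and Thompson proved that this does not happen if the model has no rational first integrals. We show that only first integrals of bounded degree matter, and we find the order of the bound. For a model of degree $d$ with $n$ states and $\lambda$ parameters, we prove that:
\begin{itemize}
\item identifiability and input-output identifiability agree if at least one trajectory lies on no hypersurface of degree $O_n(d^{n+1})$, for any numbers of parameters, inputs, and outputs;
\item they also agree if there is no rational first integral of degree $O_s(d^{s})$, where $s=n+\lambda$;
\item these bounds are optimal up to a constant factor for every $n\geqslant2$ and every $s\geqslant 3$, respectively. For linear state equations with $n\geqslant 3$ and polynomial outputs of degree $e\geqslant 3$, the best bound of the first kind lies between $(e-1)^{n+1}$ and $e^{n+1}$;
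\item for local identifiability, the two bounds drop to $O(n^2d)$ and $O(s^2d)$.
\end{itemize}
\end{abstract}

\section{Introduction}

A function of the parameters of an ODE model is structurally identifiable if exact knowledge of the input and output of one generic experiment determines its value. A common way of finding such functions, originating in~\cite{Ollivier}, is to eliminate the states and collect the coefficients of the resulting input-output equations. The rational functions of these coefficients are called input-output identifiable (IO-identifiable).

Ovchinnikov, Pogudin, and Thompson showed that identifiable functions are IO-identifiable \cite[Theorem~4.2]{OPT}, and that the converse is true for models without rational first integrals \cite[Theorem~4.7]{OPT}. The latter hypothesis is an infinite list of conditions, one for each degree, and the degree of a first integral cannot be bounded in terms of the degree of the model. For instance, the simplest first integral of $x_1'=x_1$, $x_2'=-Nx_2$ is $x_1^Nx_2$. One may therefore ask which first integrals are really able to separate the two notions.

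Other known criteria are of a different kind. The two notions agree for linear models with one output and for a large class of linear compartment models~\cite{OPTlin}. Once the input-output equations of a model have been computed, one can test a sufficient condition on the Wronskians of their monomials \cite{DVJBNP,OPT,DGHP}, or compute all identifiable functions~\cite{OPPS21}. The IO-identifiable functions are the functions identifiable from several experiments~\cite{OPPS21}, and the number of experiments needed is determined up to one in~\cite{OPPS22}. We do not know of an earlier bound, upper or lower, for the degree of the first integrals that have to be excluded.

We state our results here for models with $n$ states and $\lambda$ parameters whose right-hand sides are polynomials of degree at most $d$. For rational models, only the constants in the upper bounds change.
\begin{itemize}
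\item If, for some parameter values and some input, one state trajectory lies on no hypersurface of degree at most $(n+1)!\,d^{n+1}$, then the two notions agree (Theorem~\ref{thm:traj}). Here $d$ is the degree in the states only. The hypothesis of \cite[Theorem~4.7]{OPT} is equivalent to imposing this condition for every degree.
\item If there is no rational first integral of degree at most $s!\,d^s$, where $s=n+\lambda$, then the two notions agree (Theorem~\ref{thm:int}). Here degrees are taken in the states and parameters.
\item For all $n\geqslant 2$ and $d\geqslant 3$, both statements become false, already for $\lambda=1$, if the bound is replaced by $\frac14(d-1)^{n+1}$. For linear state equations with $n\geqslant 3$ and outputs of degree $e\geqslant 3$, the first statement is true with the bound $e^{n+1}$ and false with $(e-1)^{n+1}$ (Theorem~\ref{thm:sharp}).
\item To conclude that all IO-identifiable functions are \emph{locally} identifiable, the bounds $(n+1)(n+2)d$ and $s(s+1)d$ are enough (Theorem~\ref{thm:local}).
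\end{itemize}
So a failure of local identifiability always shows up in a first integral of polynomial degree, while a failure of global identifiability may be invisible below exponential degree. The questions left open are stated in Remark~\ref{rem:open}.

The upper bounds use several known tools. These are the Wronskian argument of \cite[Lemma~4.6]{OPT}, the description of input-output relations by projections from~\cite{DGHP}, the extactic determinant~\cite{Pereira}, and Perron's theorem on algebraic dependence. Degree bounds for the input-output equations themselves, closely related to our use of Perron's theorem, are given in \cite{MP,JL}.

Section~\ref{sec:def} contains the definitions and Section~\ref{sec:tech} the auxiliary statements. The sufficient conditions are proved in Section~\ref{sec:main}, and the models showing their sharpness are built in Section~\ref{sec:sharp}.

\section{Definitions and notation}\label{sec:def}

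\subsection{Identifiability and IO-identifiability}

We work with models
\begin{equation}\label{eq:sigma}
\Sigma=\begin{cases}
\bx'=\mathbf f(\bx,\bmu,\bu)/Q(\bx,\bmu,\bu),\\
\by=\mathbf g(\bx,\bmu,\bu)/Q(\bx,\bmu,\bu),
\end{cases}
\end{equation}
having states $\bx=(x_1,\ldots,x_n)$, parameters $\bmu=(\mu_1,\ldots,\mu_\lambda)$, outputs $\by=(y_1,\ldots,y_m)$, and a possibly empty tuple $\bu$ of inputs. Here $n,\lambda,m\geqslant1$, and $Q\ne0$ and the entries of $\mathbf f,\mathbf g$ are polynomials over $\CC$. A \emph{trajectory} is the germ at $t=0$ of the $\bx$-part of a solution, for some complex parameter values, analytic input, and initial state at which $Q\neq 0$.

\begin{notation}[Fields]
Angle brackets denote the adjunction of elements together with all their derivatives, and braces denote rings of differential polynomials.
\begin{enumerate}[(a)]
\item $K=\CC(\bmu)$.
\item $\F=K(\bx,\bu,\bu',\ldots)$ is the field of rational functions, with the derivation given by $K'=0$ and $\bx'=\mathbf f/Q$. We regard $\by=\mathbf g/Q$ as a tuple in $\F$. In~\cite{OPT}, this field appears as $\operatorname{Frac}(K\{\bx,\by,\bu\}/I_\Sigma)$.
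\item $\E=\CC\langle\by,\bu\rangle\subset\F$, and $\cC=\{a\in\F\mid a'=0\}$.
\item $J\subset K\{\by,\bu\}$ is the ideal of differential polynomials whose value in $\F$ is zero.
\end{enumerate}
\end{notation}

\begin{definition}[Identifiability]
A function $h\in K$ is \emph{identifiable} if $h\in\E$, and \emph{locally identifiable} if it is algebraic over $\E$. Let $k$ be the least field between $\CC$ and $K$ for which $J\cap k\{\by,\bu\}$ generates $J$. The elements of $k$ are called \emph{IO-identifiable}.
\end{definition}

By \cite[Proposition~3.1]{OPT}, this definition of identifiability is equivalent to the analytic one. Since $K\cap\E\subset k$ by \cite[Theorem~4.2]{OPT}, identifiability and IO-identifiability agree if and only if $k\subset\E$.

\subsection{First integrals and degrees}

\begin{definition}
A \emph{rational first integral} is an element of $\cC\setminus K$. We denote by $\rho(\Sigma)$ the least $D$ such that every trajectory lies on a hypersurface in $\CC^n$ of degree at most $D$. The hypersurface may depend on the trajectory. If there is no such $D$, we set $\rho(\Sigma)=\infty$.
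\end{definition}

The number $\rho(\Sigma)$ does not depend on $\mathbf g$, and a single trajectory can certify that $\rho(\Sigma)>D$.

\begin{notation}[Degrees and bounds]\label{not:deg}
Let $(\bz,\Lambda)$ be either $(\bx,K\langle\bu\rangle)$ or $((\bx,\bmu),\CC\langle\bu\rangle)$, so that $\F=\Lambda(\bz)$. The \emph{$\bz$-degree} of an element of $\F$ is the larger of the total degrees of its coprime numerator and denominator in $\Lambda[\bz]$. We distinguish two cases, in which $d,e,N$ are positive integers.
\begin{enumerate}
\item[(P)] \emph{Polynomial case:} $Q$ does not involve $\bz$, $\deg_\bz\mathbf f\leqslant d$, and $\deg_\bz\mathbf g\leqslant e$. We set
\[
\delta_j=e+j(d-1),\qquad B_\bz(N)=\prod_{j=0}^{N-1}\delta_j,\qquad S_\bz(N)=1+\sum_{j=0}^{N-1}(\delta_j-1).
\]
\item[(R)] \emph{Rational case:} $\mathbf f$, $\mathbf g$, and $Q$ have $\bz$-degree at most $d$. We set
\[
\delta_j=(2j+1)d,\qquad B_\bz(N)=N\prod_{j=0}^{N-1}\delta_j,\qquad S_\bz(N)=N(N+1)d.
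\]
\end{enumerate}
Both $B_\bz$ and $S_\bz$ are nondecreasing, and $S_\bz(N)\leqslant B_\bz(N)$ for $N\geqslant2$. In case (P), we have $B_\bz(N)\leqslant N!\,e\max(d,e)^{N-1}$, and $B_\bz(N)=e^N$ if $d=1$.
\end{notation}

\begin{example}\label{ex:35}
The model
\[
\begin{cases}
x_1'=(3-9\beta)x_1,\quad x_2'=(5+5\beta)x_2,\quad x_3'=(1+3\beta)x_3,\\
y_1=\alpha x_1+x_3^3,\quad y_2=x_1^2x_2+x_2^2x_3
\end{cases}
\]
with parameters $\alpha,\beta$ is the smallest member of the family constructed in Section~\ref{sec:linear}. Its simplest rational first integral is $x_1^5x_3^{30}/x_2^9$, and $\rho(\Sigma)=35$. Nevertheless, some IO-identifiable function is not identifiable. By Theorem~\ref{thm:traj}, a model with three linear state equations and cubic outputs cannot behave in this way if $\rho(\Sigma)>81$.
\end{example}

\section{Technical results: linear disjointness and degree estimates}\label{sec:tech}

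We use the Wronskian criterion \cite[Theorem~3.7]{Kap}: elements of a differential field are linearly independent over its constants if and only if their Wronskian is nonzero. It implies that a differential subfield is linearly disjoint, over its own constants, from the constants of the larger field.

\begin{lemma}\label{lem:disjoint}
Let $\CC\subset M\subset K$ be a field. Then $k\subset M$ if and only if $K$ and $M\E$ are linearly disjoint over~$M$.
\end{lemma}

\begin{proof}
The inclusion $k\subset M$ holds if and only if $J_M=J\cap M\{\by,\bu\}$ generates $J$. This is equivalent to the injectivity of the map $K\otimes_M(M\{\by,\bu\}/J_M)\to\F$. The second factor is a subring of $\F$ with field of fractions $M\E$.
\end{proof}

\begin{lemma}\label{lem:rho}
\begin{enumerate}[(a)]
\item[]
\item $\cC\subset K(\bx)$.
\item $\rho(\Sigma)>D$ if and only if the monomials in $\bx$ of degree at most $D$ are linearly independent over $\cC$.
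\item Every rational first integral has $\bx$-degree at least $\rho(\Sigma)$. There are no rational first integrals if and only if $\rho(\Sigma)=\infty$.
\item Let $\rho(\Sigma)>D$, and let $A$ be a matrix whose entries are polynomials in $K\langle\bu\rangle[\bx]$ of degree at most $D$. Then the solutions of $A\mathbf c=0$ with entries in $\cC$ are spanned by the solutions with entries in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $u_i^{(j)}$ is the highest derivative of $u_i$ occurring in $a\in\F$, then $u_i^{(j+1)}$ occurs in $a'$.

(b) Consider the Wronskian of these monomials, that is, the extactic determinant (cf.~\cite{Pereira}). It belongs to $\CC[\bmu,\bx]\{\bu\}[1/Q]$, and its value on a solution is the Wronskian of the monomials evaluated on the trajectory. If it is zero, then every trajectory lies on a hypersurface of degree at most $D$. Otherwise, choose $\bmu$, $\bx(0)$, and a polynomial input so that neither this Wronskian nor $Q$ vanishes at $t=0$. The resulting trajectory lies on no such hypersurface.

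(c) If $R=A_1(\bx)/A_2(\bx)\in\cC\setminus K$, where $A_1,A_2\in K[\mathbf X]$, then $A_1-RA_2$ is a nonzero polynomial over $\cC$ vanishing at $\bx$. If $\cC=K$, then $\bx$ is algebraically independent over $\cC$. Both claims now follow from~(b).

(d) Clear the denominators in $\bu$. By (a) and (b), the products of a monomial in $\bx$ of degree at most $D$ and a monomial in $\bu,\bu',\ldots$ are linearly independent over $\cC$. Comparing their coefficients turns $A\mathbf c=0$ into a linear system over $K$.
\end{proof}

The next lemma describes what is called a parametric profile in~\cite{DGHP}.

\begin{lemma}\label{lem:profile}
Let $(\bz,\Lambda)$ be as in Notation~\ref{not:deg}.
\begin{enumerate}[(a)]
\item There are integers $h_1,\ldots,h_m\geqslant0$, with sum $r\leqslant|\bz|$, such that the $y_i^{(j)}$ with $j<h_i$ form a transcendence basis of $\Lambda\langle\by\rangle$ over $\Lambda$. This basis can be listed as $\bb=(b_0,\ldots,b_{r-1})$ with $b_j$ of order at most $j$.
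\item A $\CC$-linear combination of derivatives of $\by$ of order at most $j$ is a polynomial of $\bz$-degree at most $\delta_j$ in case (P). In case (R), it is such a polynomial divided by $Q^{2j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h_i$ be the least $j$ such that $y_i^{(j)}$ is algebraic over $\Lambda\langle y_1,\ldots,y_{i-1}\rangle(y_i,\ldots,y_i^{(j-1)})$. Differentiating its minimal polynomial shows that all higher derivatives of $y_i$ are algebraic over the same field. This gives the basis. Sort it by order. An element of order $j$ is then preceded by at least $j$ others.

(b) Let $G\in\Lambda[\bz]$. In case (P), $\deg G'\leqslant\deg G+d-1$. In case (R), $QG'$ is a polynomial of degree at most $\deg G+d$, and $(G/Q^i)'=(Q\cdot QG'-iG\cdot QQ')/Q^{i+2}$. Use induction on $j$.
\end{proof}

We also need Perron's theorem (see~\cite{Ploski}): any $r+1$ polynomials in $r$ variables over a field, of positive degrees $d_0,\ldots,d_r$, satisfy a nonzero relation all of whose monomials $T_0^{a_0}\cdots T_r^{a_r}$ have $\sum a_jd_j\leqslant\prod d_j$. This inequality remains true if the $d_j$ are increased.

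\begin{lemma}\label{lem:perron}
Let $\varphi_0,\ldots,\varphi_r\in\Lambda(\bz)$ have degrees at most $d_0,\ldots,d_r\geqslant1$, and set $\Pi=d_0\cdots d_r$. Assume that $\varphi_0,\ldots,\varphi_{r-1}$ are algebraically independent over $\Lambda$, and let $P\in\Lambda[T_0,\ldots,T_r]$ be irreducible with $P(\varphi_0,\ldots,\varphi_r)=0$. For $N\leqslant r+1$, consider the products $\varphi_0^{a_0}\cdots\varphi_{N-1}^{a_{N-1}}$, where $T_0^{a_0}\cdots T_r^{a_r}$ runs over the monomials of $P$.
\begin{enumerate}[(a)]
\item If all $\varphi_j$ are polynomials, these products have degree at most $\Pi$.
\item In general, they can be written over a common denominator with numerators of degree at most $N\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Complete $\varphi_0,\ldots,\varphi_{r-1}$ to a transcendence basis by some of the variables $\bz$, and adjoin these variables to $\Lambda$. The polynomial $P$ stays irreducible, so we may assume that $|\bz|=r$ when estimating its exponents. Note that $P$ generates the ideal of relations among the $\varphi_j$.

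(a) If $\varphi_r\in\Lambda$, then $P$ is proportional to $T_r-\varphi_r$. Otherwise $P$ divides the relation given by Perron's theorem. In both cases, $\sum a_jd_j\leqslant\Pi$.

(b) If $T_j$ occurs in $P$, then the $\varphi_i$ with $i\ne j$ are algebraically independent, and
\[
\deg_{T_j}P\leqslant[\Lambda(\bz):\Lambda(\varphi_i\mid i\ne j)]\leqslant\Pi/d_j
\]
by B\'ezout's inequality applied to a generic fiber. As the common denominator, take the product over $j<N$ of the denominators of the $\varphi_j$ raised to the powers $\deg_{T_j}P$.
\end{proof}

\section{Identifiability and IO-identifiability}\label{sec:main}

\subsection{Condition on one trajectory for ``identifiable $\iff$ IO-identifiable''}

By Lemma~\ref{lem:rho}(c), the case $\rho(\Sigma)=\infty$ of the following theorem is \cite[Theorem~4.7]{OPT}.

\begin{theorem}\label{thm:traj}
Suppose that some trajectory of $\Sigma$ lies on no hypersurface of degree at most $B_\bx(n+1)$, that is, $\rho(\Sigma)>B_\bx(n+1)$. Then a function $h\in\CC(\bmu)$ is identifiable if and only if it is IO-identifiable.
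\end{theorem}

\begin{proof}
Let $L=K\cap\E$. Take $h_i$, $r\leqslant n$, and $\bb$ from Lemma~\ref{lem:profile} with $\bz=\bx$. For a $\CC$-linear combination $\ell$ of $y_1^{(h_1)},\ldots,y_m^{(h_m)}$, let $P_\ell\in K\{\bu\}[T_0,\ldots,T_r]$ be an irreducible polynomial vanishing at $(\bb,\ell)$. After scaling,
\[
P_\ell=M_0+c_1M_1+\dots+c_qM_q,
\]
where $c_i\in K\setminus\{0\}$ and the $M_i$ are distinct monomials in $T_0,\ldots,T_r,\bu,\bu',\ldots$. Let $\overline M_i\in\E$ be the value of $M_i$ at $(\bb,\ell)$.

\medskip\noindent\textbf{Step 1.} \emph{All $c_i$ belong to $L$.}
A $K$-linear relation among $\overline M_1,\ldots,\overline M_q$ gives a multiple of $P_\ell$ of total degree at most $\deg P_\ell$ in which $M_0$ does not occur. Such a multiple is zero, so these elements are linearly independent over $K$.

The order of $\ell$ is at most $r$. Apply Lemma~\ref{lem:perron} to $(\bb,\ell)$ with $d_j=\delta_j$ and $N=r+1$. It shows that the $\overline M_i$ have a common denominator with numerators of $\bx$-degree at most $B_\bx(n+1)$. By Lemma~\ref{lem:rho}(d), the elements $\overline M_1,\ldots,\overline M_q$ are linearly independent over $\cC$, so their Wronskian is nonzero. As in \cite[Lemma~4.6]{OPT}, Cramer's rule for the system
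\[
\sum_{i=1}^q c_i\overline M_i^{(j)}=-\overline M_0^{(j)},\qquad 0\leqslant j<q,
\]
gives $c_i\in\E$.

\medskip\noindent\textbf{Step 2.} \emph{$K$ and $\E$ are linearly disjoint over $L$.}
Set $L_0=L\langle\bu\rangle(\bb)$. By Step~1, the field
\[
\E_1=L_0\big(y_1^{(h_1)},\ldots,y_m^{(h_m)}\big)\subset\E
\]
is algebraic over $L_0$. It contains the derivatives of all elements of $L_0$. Differentiating minimal polynomials over $L_0$ then shows that $\E_1$ is closed under differentiation. Since it contains $\by$ and $\bu$, we get $\E_1=\E$.

By the primitive element theorem, $\E=L_0(\ell)$ for some $\ell$ as above. The polynomial $P_\ell(\bb,T)$ has coefficients in $L_0$ and is irreducible over $KL_0=K\langle\bu\rangle(\bb)$. Hence $KL_0$ and $\E$ are linearly disjoint over $L_0$. Also, $K$ and $L_0$ are linearly disjoint over $L$, because $\bb,\bu,\bu',\ldots$ are algebraically independent over $K$. The claim follows by transitivity.

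\medskip
Lemma~\ref{lem:disjoint} now gives $k\subset L\subset\E$.
\end{proof}

The hypothesis can be verified at one equilibrium, in the spirit of Poincar\'e's nonresonance test for first integrals.

\begin{corollary}\label{cor:res}
Suppose that, for some parameter values and constant input, $\Sigma$ has an equilibrium $\hat\bx$ at which $Q\neq0$. Let $\eta=(\eta_1,\ldots,\eta_n)$ be the eigenvalues of the linearization at $\hat\bx$. If the numbers $\mathbf a\cdot\eta$, for $\mathbf a\in\ZZ_{\geqslant0}^n$ with $a_1+\dots+a_n\leqslant B_\bx(n+1)$, are pairwise distinct, then identifiability and IO-identifiability agree.
\end{corollary}

\begin{proof}
The $\eta_i$ are distinct, so an affine change of coordinates makes $\hat\bx=0$ and the linearization diagonal. Substitute $\bx=\varepsilon\mathbf v$ and take $\mathbf v(0)=(1,\ldots,1)$. Consider the Wronskian at $t=0$ of the monomials in $\mathbf v$ of degree at most $B_\bx(n+1)$. As $\varepsilon\to0$, it tends to the Vandermonde determinant of the numbers $\mathbf a\cdot\eta$. So it is nonzero for small $\varepsilon\neq0$, and Theorem~\ref{thm:traj} applies.
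\end{proof}

\begin{example}
For a positive integer $N$, the equations $x_1'=x_1$, $x_2'=-Nx_2$ have a rational first integral, so \cite[Theorem~4.7]{OPT} does not apply to them. Corollary~\ref{cor:res} applies to all outputs that are polynomials in $\bx$ of degree at most $N^{1/3}$, however they depend on the parameters and inputs.
\end{example}

\subsection{Conditions for ``IO-identifiable $\implies$ locally identifiable''}

For local identifiability, the product of the degrees $\delta_j$ is essentially replaced by their sum.

\begin{theorem}\label{thm:local}
Every IO-identifiable function is locally identifiable if at least one of the following holds:
\begin{enumerate}[(i)]
\item $\Sigma$ has no rational first integral of $(\bx,\bmu)$-degree at most $S_{\bx,\bmu}(n+\lambda)$;
\item $\rho(\Sigma)>S_\bx(n+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal D$ be the $\F$-vector space of derivations of $\F$ that vanish on $\E$, and set
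\[
W=\{(\partial\mu_1,\ldots,\partial\mu_\lambda)\mid\partial\in\mathcal D\}\subset\F^\lambda.
\]
For $\partial\in\mathcal D$, the commutator $a\mapsto(\partial a)'-\partial(a')$ is again in $\mathcal D$. Hence $W$ is closed under differentiation, and so is its annihilator $W^\perp$. The reduced echelon basis of such a subspace has entries in $\cC$, because the derivative of a basis vector lies in the subspace and is zero at all pivot positions.

\medskip\noindent\textbf{Step 1.} \emph{It suffices to show that $W$ has a basis in $K^\lambda$.}
Let $\partial\in\mathcal D$ satisfy $\partial\bmu\in K^\lambda$. Then $\partial K\subset K$, so $K$ and $\ker\partial$ are linearly disjoint over $M=K\cap\ker\partial$. Since $M\E\subset\ker\partial$, Lemma~\ref{lem:disjoint} gives $k\subset M$. Thus the gradient of every $h\in k$ annihilates $W\cap K^\lambda$. If this set spans $W$, then all derivations in $\mathcal D$ vanish on $h$. In characteristic zero, this means that $h$ is algebraic over $\E$.

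\medskip\noindent\textbf{Step 2.} \emph{Case (i).}
Take $\bb$ and $r\leqslant n+\lambda$ from Lemma~\ref{lem:profile} with $\bz=(\bx,\bmu)$. A derivation over $\CC\langle\bu\rangle$ lies in $\mathcal D$ if and only if it vanishes on $\bb$. So $\mathcal D$ is the kernel of the Jacobian matrix of $\bb$ with respect to $(\bx,\bmu)$, which has rank $r$.

Bring this matrix to reduced echelon form, with the $\bx$-columns first. The rows with pivots in the $\bmu$-columns give the reduced echelon basis of $W^\perp$, so their entries lie in $\cC$. Up to sign, each nonzero entry is a ratio of two $r\times r$ minors of the Jacobian matrix. In case (P), the row of $b_j$ consists of polynomials of degree at most $\delta_j-1$. In case (R), it consists of polynomials of degree at most $(2j+2)d$ divided by $Q^{2j+2}$. The ratios therefore have degree at most $S_{\bx,\bmu}(n+\lambda)$. By (i), these entries lie in $K$, so $W$ is defined by linear equations over $K$.

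\medskip\noindent\textbf{Step 3.} \emph{Case (ii).}
Take $h_i$, $r\leqslant n$, and $\bb$ from Lemma~\ref{lem:profile} with $\bz=\bx$. Choose $r$ states $\bx_I$ such that the Jacobian determinant $\Delta$ of $\bb$ with respect to $\bx_I$ is nonzero (with $\Delta=1$ if $r=0$). Let $\Delta_{il}$ be the Jacobian determinant of $(\bb,y_i^{(h_i)})$ with respect to $(\bx_I,\mu_l)$. Every derivation $\partial$ over $\CC\langle\bu\rangle$ with $\partial\bb=0$ satisfies
\begin{equation}\label{eq:minors}
\Delta\cdot\partial y_i^{(h_i)}=\sum_{l=1}^\lambda\Delta_{il}\,\partial\mu_l.
\end{equation}
To see this, append the column $\partial(\bb,y_i^{(h_i)})$ to the $\bx_I$-columns of the Jacobian matrix of $(\bb,y_i^{(h_i)})$, and expand the determinant by the chain rule. The terms with $\partial x_j$ vanish, since the Jacobian matrix with respect to $\bx$ has rank $r$.

We claim that $W\cap\cC^\lambda$ is the set of solutions $\mathbf c\in\cC^\lambda$ of $(\Delta_{il})\mathbf c=0$. One inclusion follows from~\eqref{eq:minors}. Conversely, let $\mathbf c$ be such a solution. Since $\Delta\ne0$, there is a derivation $\partial$ over $\CC\langle\bu\rangle$ with $\partial\bmu=\mathbf c$ and $\partial\bb=0$. By~\eqref{eq:minors}, it vanishes on all $y_i^{(h_i)}$, hence on $\by$ and $\bb'$. The commutator $a\mapsto(\partial a)'-\partial(a')$ then vanishes on $K\langle\bu\rangle(\bb)$, and therefore on its algebraic extension $K\E$. So $\partial\by^{(j)}=(\partial\by)^{(j)}=0$ for all $j$, and $\mathbf c\in W$.

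Estimate the rows as in Step~2, noting that differentiation by $\mu_l$ need not lower the $\bx$-degree. We find that the $\Delta_{il}$ have a common denominator with numerators of $\bx$-degree at most $S_\bx(r+1)\leqslant S_\bx(n+1)$. By Lemma~\ref{lem:rho}(d), the space $W\cap\cC^\lambda$ is spanned by vectors in $K^\lambda$. Since $W$ has a basis in $\cC^\lambda$, these vectors span $W$.
\end{proof}

\subsection{Condition on first integrals for ``identifiable $\iff$ IO-identifiable''}

\begin{theorem}\label{thm:int}
Suppose that $\Sigma$ has no rational first integral of $(\bx,\bmu)$-degree at most $B_{\bx,\bmu}(n+\lambda)$. Then a function $h\in\CC(\bmu)$ is identifiable if and only if it is IO-identifiable.
\end{theorem}

\begin{proof}
Let $\bz=(\bx,\bmu)$, $\Lambda=\CC\langle\bu\rangle$, and $D=B_\bz(n+\lambda)$, and take $\bb$ and $r$ from Lemma~\ref{lem:profile}. Renumber the parameters so that $\mu_1,\ldots,\mu_q$ is a transcendence basis of $K\E$ over $\E$. Then $r+q\leqslant n+\lambda$. Set
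\[
\E_0=\E(\mu_1,\ldots,\mu_q),\qquad M=K\cap\E_0.
\]

Let $\ell$ be a $\CC$-linear form in $\bmu$, and let $p_\ell(T)$ be its monic minimal polynomial over $\E_0$. We claim that $p_\ell\in M[T]$. Since $\E_0$ is a differential field and $\ell'=0$, differentiating the coefficients of $p_\ell$ gives a polynomial over $\E_0$ of smaller degree with the root $\ell$. So these coefficients lie in $\cC$.

To bound their degrees, apply Lemma~\ref{lem:perron} to $(\bb,\mu_1,\ldots,\mu_q,\ell)$, with the degree bounds $\delta_0,\ldots,\delta_{r-1},1,\ldots,1$ and $N=r+q$. Let $P$ be the irreducible relation. Clearing the denominators in $P(\bb,\mu_1,\ldots,\mu_q,T)\in\E_0[T]$ gives a nonzero $\widehat P\in\Lambda[\bz][T]$ with $\deg_\bz\widehat P\leqslant D$, and $p_\ell$ divides $\widehat P$ in $\F[T]$. Write $p_\ell=A/A_0$, where $A\in\Lambda[\bz][T]$ is primitive with leading coefficient $A_0$. By Gauss's lemma, $A$ divides $\widehat P$ in $\Lambda[\bz][T]$. Hence all coefficients of $p_\ell$ have $\bz$-degree at most $D$. By the hypothesis they lie in $K$, which proves the claim.

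Taking $\ell=\mu_1,\ldots,\mu_\lambda$ shows that $K$ is finite over $M$. Now choose $\ell$ with $K=M(\ell)$. Its minimal polynomials over $M$ and over $\E_0$ coincide, so $K$ and $\E_0\supset M\E$ are linearly disjoint over $M$. By Lemma~\ref{lem:disjoint}, $k\subset M\subset\E_0$.

On the other hand, $S_\bz(n+\lambda)\leqslant D$, so the elements of $k$ are algebraic over $\E$ by Theorem~\ref{thm:local}. As $\E_0$ is purely transcendental over $\E$, we conclude that $k\subset\E$.
\end{proof}

Theorem~\ref{thm:traj} also gives bounds for first integrals that do not depend on $\lambda$.

\begin{corollary}\label{cor:free}
Suppose that some IO-identifiable function is not identifiable. Set $D=B_\bx(n+1)$ and $N=\binom{n+D}{n}$.
\begin{enumerate}[(a)]
\item There is a rational first integral of $\bx$-degree at most $ND+dN^2/2$.
\item If $\trdeg_K\cC=1$, there is one of $\bx$-degree at most $D$.
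\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:traj} and Lemma~\ref{lem:rho}(b), the monomials in $\bx$ of degree at most $D$ are linearly dependent over $\cC$.

(a) Take a shortest relation $M_0=c_1M_1+\dots+c_qM_q$ among them. Then $q<N$, and some $c_i$ is not in $K$. The derivation $a\mapsto Qa'$ has the field of constants $\cC$ and raises the $\bx$-degree of a polynomial by at most $d$. Cramer's rule expresses $c_i$ as a ratio of two $q\times q$ Wronskians for this derivation, each of degree at most $qD+dq^2/2$.

(b) By Gordan's extension of L\"uroth's theorem \cite[Chapter~1]{Schinzel}, a field of transcendence degree one between $K$ and $K(\bx)$ is generated over $K$ by one element. Write $\cC=K(R)$ and $R=A_1(\bx)/A_2(\bx)$, with $A_1,A_2\in K[\mathbf X]$ coprime. The polynomial $A_1-RA_2$ is irreducible over $K(R)$, so it generates the ideal of relations of $\bx$ over $\cC$, which has height one. Thus $\deg_\bx R\leqslant D$.
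\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
In each of the following situations, there is a model $\Sigma$ with $n$ states and $Q=1$ in which some IO-identifiable function is not identifiable.
\begin{enumerate}[(1)]
\item For $n\geqslant2$, $\lambda\geqslant1$, and $d\geqslant3$: the model has no inputs, $\mathbf f$ and $\mathbf g$ have $(\bx,\bmu)$-degree at most $d$, $\trdeg_K\cC=1$, and
\[
\rho(\Sigma)>\tfrac14(d-1)^{n+1}.
\]
\item For $n\geqslant2$, $\lambda\geqslant1$, $a\geqslant2$, and $b\geqslant1$: the model has a single output, of degree $2b$, $\deg_\bx\mathbf f\leqslant a+2b+2$, and
\[
\rho(\Sigma)\geqslant\tfrac34\,ba^n.
\]
\item For $n\geqslant3$, $\lambda\geqslant2$, and $e\geqslant3$: the model has no inputs, $\mathbf f$ is linear in $\bx$, $\deg_\bx\mathbf g\leqslant e$, and
\[
\rho(\Sigma)>(e-1)^{n+1}.
\]
\end{enumerate}
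The same lower bounds hold for the $\bx$-degree of every rational first integral of these models.
\end{theorem}

The last sentence follows from Lemma~\ref{lem:rho}(c). Part (1) shows that the order $d^{n+1}$ in Theorem~\ref{thm:traj} and Corollary~\ref{cor:free}(b) is optimal for all $n\geqslant2$ and $\lambda\geqslant1$. With $\lambda=1$, it shows that the order $d^s$ in Theorem~\ref{thm:int} is optimal for every $s=n+\lambda\geqslant3$. Part (3) shows that the bound $e^{n+1}$ for linear state equations is asymptotically exact as $e\to\infty$.

\subsection{Symmetries and a chain of monomials}

\begin{lemma}\label{lem:sym}
Let $\E\subset\F_0\subset\F$ be a differential field, and let $\sigma$ be a differential $\CC$-automorphism of $\F_0$ fixing $\by$ and $\bu$. If some $h\in K\cap\F_0$ is algebraic over $\E$ and $\sigma(h)\notin K$, then $k\not\subset\E$.
\end{lemma}

\begin{proof}
If $k\subset\E$, then $K$ and $\E$ are linearly disjoint over $k$ by Lemma~\ref{lem:disjoint}. So the minimal polynomial of $h$ over $\E$ has coefficients in $k$. Since $\sigma$ fixes $\E$, the element $\sigma(h)$ is a root of this polynomial. As $K$ is algebraically closed in $\F$, we get $\sigma(h)\in K$.
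\end{proof}

\begin{remark}
Any bound has to depend on the degree of the outputs. Given a rational first integral $R$, take $y_1=R$ and $y_2=\mu_1R+\mu_1^2$, imitating an example from~\cite{HOPY}. Lemma~\ref{lem:sym} applies with $\F_0=\CC(R,\mu_1)$, $\sigma(R)=R$, $\sigma(\mu_1)=-R-\mu_1$, and $h=\mu_1$.
\end{remark}

We will hide a similar involution behind a monomial change of variables of small degree whose inverse has large degree. The chain of monomials is analogous to the Masser--Philippon example for the effective Nullstellensatz (see~\cite{Brownawell}).

\begin{notation}\label{not:chain}
Let $n\geqslant2$, $a\geqslant2$, and $b\geqslant1$ be integers, and let $\alpha=\mu_1$. Set
\begin{gather*}
w_0=\alpha x_1,\qquad w_j=x_j^ax_{j+1}\ \ (1\leqslant j<n),\qquad w_n=x_n^b,\\
\nu_j=(-1)^jba^{n-1-j}\ \ (0\leqslant j<n),\qquad \nu_n=(-1)^n.
\end{gather*}
\end{notation}

All states cancel in the product
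\begin{equation}\label{eq:h}
h:=w_0^{\nu_0}w_1^{\nu_1}\cdots w_n^{\nu_n}=\alpha^{\nu_0}.
\end{equation}
The field $\CC(\alpha,\bx)$ is algebraic over $\CC(w_0,\ldots,w_n)$, so the $w_j$ are algebraically independent. Given $\omega_0,\ldots,\omega_n\in\CC[\bx,\bmu]$ with $\sum\nu_j\omega_j=0$, consider the state equations
\begin{equation}\label{eq:state}
x_i'=\xi_ix_i,\qquad\text{where}\quad \xi_n=\omega_n/b,\quad \xi_i=(\omega_i-\xi_{i+1})/a\ \ (1\leqslant i<n).
\end{equation}
They give $w_j'=\omega_jw_j$ for $j\geqslant1$, and then also for $j=0$ by~\eqref{eq:h}. Parameters that are not named in a construction below do not occur in the model.

\subsection{Models with one parameter}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Set $\theta=1-2w_n$ and $p=\nu_0-\nu_1=b(a+1)a^{n-2}$. Choose $\omega_2,\ldots,\omega_{n-1}\in\CC$ such that $1,\omega_2,\ldots,\omega_{n-1}$ are linearly independent over $\QQ$. Since $\nu_0+\nu_1\neq0$, we can define
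\begin{gather*}
\varphi=-\frac1{\nu_0+\nu_1}\Big(\frac{\nu_n\theta^2}{2}+\sum_{j=2}^{n-1}\nu_j\omega_j\Big),\\
\omega_0=\varphi-\frac{\nu_n\theta}{2p},\qquad
\omega_1=\varphi+\frac{\nu_n\theta}{2p},\qquad
\omega_n=\theta(1-w_n)=\frac{\theta+\theta^2}2.
\end{gather*}
Then $\sum\nu_j\omega_j=0$. Let $\Sigma$ consist of~\eqref{eq:state} and the outputs
\[
y_1=w_0+w_1,\qquad y_j=w_j\ \ (2\leqslant j<n),\qquad y_n=w_n(1-w_n).
\]
The state equations have degree at most $2b+1$, and the outputs have degree at most $\max(a+1,2b)$.

\medskip\noindent\textbf{Step 1.} \emph{$k\not\subset\E$.}
Let $\sigma$ be the $\CC$-automorphism of $\F_0=\CC(w_0,\ldots,w_n)$ that exchanges $w_0$ and $w_1$, sends $w_n$ to $1-w_n$, and fixes the other $w_j$. It fixes the outputs, sends $\theta$ to $-\theta$, and exchanges $\omega_0$ and $\omega_1$. It also sends $w_n'=\theta w_n(1-w_n)$ to $-w_n'$. Hence it commutes with the derivation.

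The element $w_n$ is algebraic over $\E$, and
\[
y_1'=\varphi y_1+\frac{\nu_n\theta}{2p}(w_1-w_0).
\]
So all $w_j$, and hence $h$, are algebraic over $\E$. Finally,
\begin{equation}\label{eq:R}
R:=\frac{\sigma(h)}h=\Big(\frac{w_1}{w_0}\Big)^{p}\Big(\frac{1-w_n}{w_n}\Big)^{\nu_n}
=\Big(\frac{x_1^{a-1}x_2}{\alpha}\Big)^{p}\Big(\frac{1-x_n^b}{x_n^b}\Big)^{\nu_n}
\end{equation}
depends on $x_1$. Thus $\sigma(h)\notin K$, and Lemma~\ref{lem:sym} applies. Note that $R\in\cC\setminus K$, because $\sigma$ maps constants to constants.

\medskip\noindent\textbf{Step 2.} \emph{$\rho(\Sigma)\geqslant(a-1)p$.}
The element $\tau=w_n(1-w_n)/\theta^2$ satisfies
\[
\tau'/\tau=\theta^2+4w_n(1-w_n)=1.
\]
Hence distinct monomials in $\tau,w_2,\ldots,w_{n-1}$ are eigenvectors of the derivation, a $\cC$-linear map, with distinct eigenvalues. So these $n-1$ elements of $\CC(x_2,\ldots,x_n)$ are algebraically independent over $\cC$. The same then holds for $x_2,\ldots,x_n$. In particular, $\trdeg_K\cC=1$.

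By~\eqref{eq:R}, the power $x_1^{(a-1)p}$ equals an element of $\cC(x_2,\ldots,x_n)$ whose order along $x_n=1$ is $\pm1$. By Eisenstein's criterion, applied to $x_1$ or $1/x_1$, the degree of $x_1$ over this field is $(a-1)p$. Every nonzero polynomial over $\cC$ vanishing at $\bx$ therefore has at least this degree. By Lemma~\ref{lem:rho}(b),
\begin{equation}\label{eq:lower}
\rho(\Sigma)\geqslant(a-1)p=b(a^2-1)a^{n-2}\geqslant\tfrac34\,ba^n.
\end{equation}

\medskip
Now take $a=d-1$ and $b=\lfloor a/2\rfloor$, so that all degrees are at most $d$. We have $b\geqslant a/3$ and $a^2-1\geqslant\frac34a^2$, and at least one of these inequalities is strict. Thus $\rho(\Sigma)>a^{n+1}/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Take the model above with arbitrary $a\geqslant2$ and $b\geqslant1$. Multiply the right-hand sides of its state equations by
\[
\chi=u_1(w_0+w_1)+u_2w_2+\dots+u_{n-1}w_{n-1},
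\]
and keep only the output $y=w_n(1-w_n)$. The degrees are as required. By Lemma~\ref{lem:rho}(a) and (b), neither $\cC$ nor $\rho(\Sigma)$ changes, so~\eqref{eq:lower} still holds. Extend $\sigma$ to $\F_0\langle\bu\rangle$ by fixing the inputs and their derivatives. It fixes $\chi$, and hence commutes with the new derivation.

From $y'=\chi\,y(1-4y)$ we get $\chi\in\E$. By the splitting theorem of \cite[Section~4.1]{DPR}, if an element of $\E$ is a polynomial in $\bu,\bu',\ldots$ over $K(\bx)$, then its coefficients lie in $\E$. So $\E$ contains $w_0+w_1,w_2,\ldots,w_{n-1}$, and also $(w_0+w_1)'/\chi$, which is the derivative of $w_0+w_1$ in the previous model. As before, $h$ is algebraic over $\E$, and Lemma~\ref{lem:sym} applies.
\end{proof}

\subsection{Models with linear state equations}\label{sec:linear}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(3)]
Use Notation~\ref{not:chain} with $a=e-1$ and $b=a+1$, and let $\beta=\mu_2$. Let $\pi$ be the permutation $(0\ n)(1\ 2)$ of $\{0,\ldots,n\}$, and set
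\[
p=\nu_0-\nu_n=(a+1)a^{n-1}-(-1)^n,\qquad q=\nu_1-\nu_2=-(a+1)^2a^{n-3}.
\]
Consider the hyperplane $\nu^\perp\subset\QQ^{n+1}$. It contains the vector $v_0$ that has the entries $q,-p,p,-q$ at the positions $0,1,2,n$ and zeros elsewhere. This vector satisfies $\pi v_0=-v_0$. Since $\nu_0+\nu_n\neq0$, the $\pi$-invariant vectors in $\nu^\perp$ form a space of dimension $n-2$. Let $v_1,\ldots,v_{n-2}$ be a basis of this space. Choose $c_1,\ldots,c_{n-2}\in\CC$ linearly independent over $\QQ$, and set
\[
\omega^+=c_1v_1+\dots+c_{n-2}v_{n-2},\qquad(\omega_0,\ldots,\omega_n)=\omega^++\beta v_0.
\]
Let $\Sigma$ consist of the equations~\eqref{eq:state}, which are now linear in $\bx$, and the outputs
\[
y_1=w_0+w_n,\qquad y_2=w_1+w_2,\qquad y_j=w_j\ \ (3\leqslant j<n).
\]
For $n=e=3$ and $\omega^+=(3,11,11,3)$, this is Example~\ref{ex:35}.

\medskip\noindent\textbf{Step 1.} \emph{$k\not\subset\E$.}
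The formulas $\sigma(w_j)=w_{\pi(j)}$ and $\sigma(\beta)=-\beta$ define a differential automorphism of $\CC(\beta,w_0,\ldots,w_n)$ that fixes the outputs. With $\zeta=\beta(w_0-w_n)$, we have
\[
y_1'=\omega_0^+y_1+q\zeta,\qquad
\zeta'=\omega_0^+\zeta+q\beta^2y_1,\qquad
y_2'=\omega_1^+y_2-p\beta(w_1-w_2).
\]
So $\zeta$, $\beta^2$, and $\beta(w_1-w_2)$ lie in $\E$. Hence all $w_j$, and $h$, are algebraic over $\E$. Further,
\[
\frac{\sigma(h)}h=\Big(\frac{w_n}{w_0}\Big)^p\Big(\frac{w_2}{w_1}\Big)^q
=\Big(\frac{x_n^{a+1}}{\alpha x_1}\Big)^p\Big(\frac{x_2^{a-1}x_3}{x_1^a}\Big)^q
=\alpha^{-p}\,\bx^\gamma
\]
for a vector $\gamma\in\ZZ^n$ with $\gamma_2=(a-1)q\neq0$. Thus Lemma~\ref{lem:sym} applies, and $\bx^\gamma\in\cC$.

\medskip\noindent\textbf{Step 2.} \emph{The entries of $\gamma$ have no common factor, and $\gamma_n>a^{n+1}$.}
For $n\geqslant4$, we have
\[
\gamma_1=-p-aq,\qquad\gamma_3=q,\qquad\gamma_n=(a+1)p\geqslant(a+1)a^n.
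\]
Every prime divisor of $q$ divides $a(a+1)$ and hence does not divide $p$. So $\gamma_1$ and $\gamma_3$ are coprime. For $n=3$,
\[
\gamma=\big(a^2+a-1,\ -(a-1)(a+1)^2,\ (a+1)(a^3+a^2-a)\big).
\]
Here $\gamma_1\equiv1\pmod{a-1}$ and $\gamma_1\equiv-1\pmod{a+1}$, so $\gamma_1$ and $\gamma_2$ are coprime. Also $\gamma_3>a^4$.

\medskip\noindent\textbf{Step 3.} \emph{$\rho(\Sigma)\geqslant\gamma_n$.}
The map $\omega\mapsto\xi$ in~\eqref{eq:state} is an isomorphism $\nu^\perp\to\QQ^n$. So $\xi$ is a combination of $n-1$ linearly independent rational vectors with the coefficients $\beta,c_1,\ldots,c_{n-2}$, which are linearly independent over $\QQ$. Hence the lattice $\{\mathbf a\in\ZZ^n\mid\mathbf a\cdot\xi=0\}$ has rank one. It contains $\gamma$, so it equals $\ZZ\gamma$ by Step~2.

The monomials $\bx^{\mathbf a}$ of degree less than $\gamma_n$ are therefore eigenvectors of the derivation with pairwise distinct eigenvalues $\mathbf a\cdot\xi$. They are linearly independent over $\cC$, and Lemma~\ref{lem:rho}(b) completes the proof.
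\end{proof}

Together, the constructions determine the order of the best bound when the degrees of the state equations and of the outputs vary independently.

\begin{corollary}
Fix $n\geqslant3$ and $\lambda\geqslant2$, and let $d\geqslant1$ and $e\geqslant2$ satisfy $d+e>10$. Among the models with $Q=1$, $\deg_\bx\mathbf f\leqslant d$, and $\deg_\bx\mathbf g\leqslant e$ in which identifiability and IO-identifiability differ, the largest value of $\rho(\Sigma)$ is $\Theta_n\big(e\max(d,e)^n\big)$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:traj}. If $d\leqslant4e$, then $e\geqslant3$, and the lower bound follows from Theorem~\ref{thm:sharp}(3). If $d>4e$, use Theorem~\ref{thm:sharp}(2) with $b=\lfloor e/2\rfloor$ and $a=d-2b-2\geqslant d/2$.
\end{proof}

\begin{remark}\label{rem:open}
Two questions remain open. First, for polynomial models of degree $d$, our results locate the best factor in front of $d^{n+1}$ only between $\frac14-o(1)$ and $(n+1)!$. Second, Theorem~\ref{thm:int} has the optimal order as a function of $n+\lambda$, but for $\lambda\geqslant2$ we do not know whether its exponent can be lowered to $n+1$ when first integrals are measured by their $\bx$-degree. Corollary~\ref{cor:free}(b) shows that it can for models with only one independent rational first integral.
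\end{remark}

\begin{thebibliography}{99}

\bibitem{Brownawell}
W.~D. Brownawell. Bounds for the degrees in the Nullstellensatz. \emph{Annals of Mathematics}, 126:577--591, 1987.

\bibitem{DPR}
A.~Demin, G.~Pogudin, and C.~Rackauckas. Observable functions of rational ODE models and how to find them. arXiv:2609.06134, 2026.

\bibitem{DVJBNP}
L.~Denis-Vidal, G.~Joly-Blanchard, C.~Noiret, and M.~Petitot. An algorithm to test identifiability of non-linear systems. In \emph{5th IFAC Symposium on Nonlinear Control Systems}, 2001.

\bibitem{DGHP}
R.~Dong, C.~Goodbrake, H.~A. Harrington, and G.~Pogudin. Differential elimination for dynamical models via projections with applications to structural identifiability. \emph{SIAM Journal on Applied Algebra and Geometry}, 7, 2023. arXiv:2111.00991.

\bibitem{HOPY}
H.~Hong, A.~Ovchinnikov, G.~Pogudin, and C.~Yap. Global identifiability of differential models. \emph{Communications on Pure and Applied Mathematics}, 73:1831--1879, 2020.

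\bibitem{JL}
G.~Jeronimo and L.~Lanciano. New bounds for the support of input-output equations in differential-algebraic systems. arXiv:2609.03828, 2026.

\bibitem{Kap}
I.~Kaplansky. \emph{An Introduction to Differential Algebra}. Hermann, Paris, 1957.

\bibitem{MP}
Y.~Mukhina and G.~Pogudin. Support bound for differential elimination in polynomial dynamical systems. arXiv:2506.08824, 2025.

\bibitem{Ollivier}
F.~Ollivier. \emph{Le probl\`eme de l'identifiabilit\'e structurelle globale: approche th\'eorique, m\'ethodes effectives et bornes de complexit\'e}. PhD thesis, \'Ecole polytechnique, 1990.

\bibitem{OPPS21}
A.~Ovchinnikov, A.~Pillay, G.~Pogudin, and T.~Scanlon. Computing all identifiable functions of parameters for ODE models. \emph{Systems \& Control Letters}, 157, 2021. arXiv:2004.07774.

\bibitem{OPPS22}
A.~Ovchinnikov, A.~Pillay, G.~Pogudin, and T.~Scanlon. Multi-experiment parameter identifiability of ODEs and model theory. \emph{SIAM Journal on Applied Algebra and Geometry}, 6, 2022. arXiv:2011.10868.

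\bibitem{OPTlin}
A.~Ovchinnikov, G.~Pogudin, and P.~Thompson. Input-output equations and identifiability of linear ODE models. \emph{IEEE Transactions on Automatic Control}, 68, 2023. arXiv:1910.03960.

\bibitem{OPT}
A.~Ovchinnikov, G.~Pogudin, and P.~Thompson. Parameter identifiability and input-output equations. \emph{Applicable Algebra in Engineering, Communication and Computing}, 34, 2023. Statement numbers refer to arXiv:2007.14787.

\bibitem{Pereira}
J.~V. Pereira. Vector fields, invariant varieties and linear systems. \emph{Annales de l'Institut Fourier}, 51:1385--1405, 2001.

\bibitem{Ploski}
A.~P\l{}oski. Algebraic dependence of polynomials after O.~Perron and some applications. In \emph{Computational Commutative and Non-Commutative Algebraic Geometry}, pages 167--173. IOS Press, 2005.

\bibitem{Schinzel}
A.~Schinzel. \emph{Polynomials with Special Regard to Reducibility}. Cambridge University Press, 2000.

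\end{thebibliography}
\end{document}
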